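# Capacity of multi-step quantum secure direct communication under noise and arbitrary attacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal rate $C_k$ of $k$-step quantum secure direct communication for every $k$ and every finite-dimensional memoryless channel. The protocol needs no encryption key and only sublinear public communication. It protects every message against coherent adaptive attacks, even when it aborts. With Greenberger-Horne-Zeilinger states it exceeds the known rate and noise tolerance of private dense coding. In general $(1-1/k)P\le C_k\le P$, where $P$ is the private capacity, and the factor $1-1/k$ is optimal for every $k$.

&nbsp;

Quantum key distribution (QKD) [1] gives Alice and Bob a random key. To send a secret message with it, they must also transmit a classical ciphertext of the same length. Quantum secure direct communication (QSDC) puts the message into the particles themselves [2–4]. This makes security harder to obtain, because a leaked key can be discarded and a leaked message cannot.

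Wang, Deng and Long [5] proposed sending the particles of Greenberger-Horne-Zeilinger (GHZ) states in successive batches, with a check after each batch. They sketched a security argument for an ideal channel and argued that the number of steps should not be reduced. They gave no rate under noise. Some coding is needed even without noise: an eavesdropper, Eve, who measures $\sigma_z$ on the two encoded particles of one triplet learns a message bit, and the checks can expose her only if that triplet is sampled.

Later work used wiretap coding against collective attacks [6]. The closest result is that of Wu, Long and Hayashi [7], who proved a rate for two-step private dense coding with independent copies of a shared state and a uniform message. Su, Wang and Bloch [8] recently treated a protocol with a key pool, again under collective attacks. Leermakers and Škorić [9] reached the one-way QKD rate for qubits with almost no classical communication, by recycling a long pre-shared key. These works do not determine what can be achieved in a given number of steps without such a key.

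In this paper we find that optimum. We use the construction of wiretap codes by inverting a hash function [11,12] and the postselection technique [13]. The main new ingredient is a way to share one short random seed among many blocks while Eve is actively attacking them. Seed sharing is known for passive wiretappers [12]. Our extension uses limited independence together with Uhlmann's theorem, the latter much as in the attacks on quantum bit commitment [14].

We first specify the task. A $k$-step protocol sends $N$ particles from Alice to Bob in $k$ batches of fixed sizes. After each batch Bob confirms its arrival and may publish coin tosses, Alice makes an announcement, and Bob says "continue" or "abort". These public messages are authenticated. The protocol is *direct* if Alice's announcements total $o(N)$ bits, which excludes a classical ciphertext.

Without Eve, each particle passes through a known channel $\mathcal N$, with Stinespring isometry $A\to BE$. Eve may replace the line by any operations and keep a quantum memory between batches. A protocol is *$\varepsilon$-secure* if the following hold for every message.

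(i) Without Eve, it aborts with probability at most $\varepsilon$.

(ii) Under any attack, Bob accepts a wrong message with probability at most $\varepsilon$.

(iii) Under any attack, Eve's final state is within $\varepsilon$ in trace norm of a state independent of the message. Her state includes all public messages and the runs that abort.

Let $C_k$ be the supremum of the rates, in message bits per particle, of direct $k$-step protocols with $N\to\infty$ and $\varepsilon\to0$.

Consider a finite ensemble $\{p_u,\rho_u\}$ of states of a multiplet $A_1\cdots A_k$. The part $A_j$ has $\nu_j\ge0$ particles, and $\nu=\sum_j\nu_j\ge1$. The channel maps $A_j$ to $B_jE_j$. Write $B=B_1\cdots B_k$ and $E_{<j}=E_1\cdots E_{j-1}$. Logarithms are to base 2.

*Theorem. For every channel and every $k$,*

$$C_k=\sup\frac1\nu\Big[I(U;B)-\max_{1\le j\le k}I(U;E_{<j}A_j)\Big],\tag{1}$$

*where the supremum is over all sizes $\nu_j$ and all ensembles.*

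The $j$th term describes an Eve who imitates the noise for $j-1$ steps and then keeps the whole $j$th batch. The theorem says that no other attack lowers the rate further.

We now describe the protocol. Fix an ensemble and put

$$a=\min_jH(U|E_{<j}A_j),\qquad b=H(U|B),$$

so that the bracket in (1) equals $a-b$. Fix $\delta>0$ with $5\delta<a-b$. Two small constants $\lambda,\eta>0$ will be chosen in the proof. For large $n$ set

$$L=n^2,\quad t=\lceil n^{2/3}\rceil,\quad \ell=\lfloor n(a-3\delta)\rfloor,\quad \ell_0=\lceil n(b+2\delta)\rceil .$$

Write each $u$ as a bit string of fixed length, and let $\mathbf u$ denote a sequence of $n$ such symbols. A *label* $w$ consists of a binary affine map $h$, from these sequences to $\ell$ bits, and a value for $h$. The first $\ell_0$ bits of the value are the *syndrome*, and the rest are the *payload*. Labels are strings of $\kappa=O(n^2)$ bits, which we identify with elements of $\mathrm{GF}(2^\kappa)$. Finally let

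$$|\psi\rangle=\sum_u\sqrt{p_u}\,|u\rangle_U|\phi_u\rangle_{FA_1\cdots A_k},$$

where $\phi_u$ purifies $\rho_u$, and write $X_j=UFA_{j+1}\cdots A_k$.

Step 1: Alice cuts her message into $L$ pieces $m_i$ of $\ell-\ell_0$ bits. She draws a uniformly random polynomial $f$ of degree at most $k$ over $\mathrm{GF}(2^\kappa)$. Regarding $1,\dots,L$ as distinct field elements, she forms the label $w_i$ by adding $m_i$ to the payload of $f(i)$. For every message, any $k+1$ of the labels are independent and uniform.

Step 2: For each label she prepares a block of $n+kt$ slots, using fresh randomness. She chooses disjoint random sets $T_1,\dots,T_k$ of $t$ slots each. In a slot of $T_j$ she prepares $\psi$ and makes an informationally complete measurement on $X_j$, which leaves $A_1\cdots A_j$ to be sent. She then draws $\mathbf u$ from $p^{\otimes n}$, conditioned on $h(\mathbf u)$ having the value in the label. If that value is impossible she takes a fixed sequence. The remaining $n$ slots, the data slots, receive the states $\rho_u$ listed by $\mathbf u$.

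Step 3: For $j=1,\dots,k$, Alice sends all the systems $A_j$ of all blocks as one batch. Once Bob has confirmed its arrival, she announces $T_j$ and her outcomes on $T_j$ for every block. When $j=k$ she also announces $f$.

Step 4: Before the next batch is sent, Bob makes an informationally complete measurement on $B_1\cdots B_j$ in each slot of $T_j$. He aborts unless, in every block, the frequency of every pair of outcomes is within $\eta$ of its probability without Eve.

Step 5: After the last check, Bob reads $h$ and the syndrome of block $i$ from $f(i)$ and decodes $\mathbf u$ as follows. Let $\sigma_{UB}$ be the classical-quantum state of a data slot without Eve, and let $\tilde\sigma$ be its mixture with weight $\lambda$ of the maximally mixed state. Let $\Pi=\sum_{\mathbf u}|\mathbf u\rangle\langle\mathbf u|\otimes\Pi_{\mathbf u}$ project onto the positive part of

$$\tilde\sigma_{UB}^{\otimes n}-2^{-\ell_0}\,\mathbb 1\otimes\tilde\sigma_B^{\otimes n}.$$

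Bob makes the square-root measurement of those $\Pi_{\mathbf u}$ that have the right syndrome. He computes the payload of $h(\mathbf u)$ and subtracts that of $f(i)$ to obtain $m_i$.

The protocol uses $N=\Theta(n^3)$ particles and $O(n^{8/3}\log n)$ public bits, so it is direct. Its rate tends to $(a-b-5\delta)/\nu$. We prove below that it is $2^{-\Omega(\sqrt n)}$-secure, and that no protocol exceeds (1). Before that we work out the consequences.

Take the uniform ensemble of GHZ states of $k$ qudits, sent one qudit per step as in [5]:

$$|\Psi_u\rangle=\frac1{\sqrt d}\sum_{s\in\mathbb Z_d}e^{2\pi i u_1s/d}\,|s,\,s+u_2,\dots,s+u_k\rangle,\qquad u\in\mathbb Z_d^k .\tag{2}$$

Suppose the channel applies the shift and phase error $X^xZ^z$ with probability $\pi(x,z)$, and let $H_0=H(\pi)$. Let $(x_j,z_j)$ be the error on particle $j$, and put $R_j=(x_2-x_1,\dots,x_j-x_1)$.

*Corollary 1. For $k\ge2$, GHZ states achieve the rate*

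$$G_k=\log d-H_0-\frac{\Delta_k-H_0}{k},\qquad \Delta_k=H\Big(x_k-x_1,\ \sum_{j}z_j\ \Big|\ R_{k-1}\Big),\tag{3}$$

*whenever it is positive. Since $0\le\Delta_k\le2\log d$, it tends to $\log d-H_0$ as $k\to\infty$.*

*Proof.* The errors shift $u$ by $(\sum_jz_j,R_k)$, so $I(U;B)=k\log d-H(\sum_jz_j,R_k)$. The average input is maximally mixed, so $H(E_{<j}A_j)=(j-1)H_0+\log d$.

Given $u$ the total state is pure, and $E_{<j}A_j$ has the same entropy as $B_{<j}A_{>j}$. The latter system is diagonal in the computational basis. Its entropy is $\log d+(j-1)H(x)$ for $j<k$, and $\log d+H(R_{k-1})$ for $j=k$.

Eve's information is therefore $(j-1)(H_0-H(x))$ for $j<k$, and $(k-1)H_0-H(R_{k-1})$ for $j=k$. The last value is the largest, because $H(R_{k-1})\le(k-1)H(x)$. Subtraction gives (3). ∎

For this ensemble $\psi$ is maximally entangled, so the checks need only single-particle preparations and measurements. The $\Pi_{\mathbf u}$ are diagonal in the GHZ basis, so Step 5 consists of GHZ measurements and classical processing. No entanglement purification is needed.

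For qubits, $2G_2=2-H(\pi)-H(\pi*\pi)$, where $*$ denotes convolution. This is the rate per pair found in [7], now valid for all attacks and all messages. If $0<H_0<1$, then $\pi$ is not uniform on a coset of a subgroup, so $H(\pi*\pi)>H_0$. Hence *on every such channel, sufficiently large GHZ states give a positive rate strictly above that of [7]*.

As an example, take depolarizing noise with total error probability $q$. The rate $G_2$ is already negative at $q=0.14$, whereas $1-H_0$ is positive up to $q\approx0.189$. At low noise three particles are enough to gain. The pair in $\Delta_2$ is nonzero with probability $2q+O(q^2)$. The pair in $\Delta_3$ is nonzero with probability $5q/3+O(q^2)$ given $x_1=x_2$, and the case $x_1\ne x_2$ contributes $O(q)$. Thus

$$G_2=1-\tfrac32\,q\log\tfrac1q+O(q),\qquad G_3=1-\tfrac{11}{9}\,q\log\tfrac1q+O(q).$$

The scheme extends to any channel if each particle in (2) is replaced by a codeword. Let $Q$ and $P$ be the quantum and private capacities of $\mathcal N$. By [10], $P$ is the supremum of $[I(U;B)-I(U;E)]/\nu$. It is also the best key rate with unlimited forward public communication, even against a passive Eve who holds only $E$.

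*Corollary 2. We have $C_1=0$, and for $k\ge2$*

$$\max\Big\{Q,\ \Big(1-\frac1k\Big)P\Big\}\le C_k\le C_{k+1}\le P.\tag{4}$$

*Proof.* Data processing gives $C_1=0$. It also gives $I(U;E_{<k}A_k)\ge I(U;E_1\cdots E_k)$, so $C_k\le P$. An empty batch gives $C_k\le C_{k+1}$.

For the lower bounds we use Fano's inequality and the following continuity bound [15]. Suppose that the states of a system $S$ given $u$ are, on average, within $\xi$ in trace norm of a fixed operator. Then

$$I(U;S)\le O(\xi)\log|U|+O(1).\tag{5}$$

By [10] there are codes $\{\tau_s\}_{s\in\mathbb Z_d}$ of rate tending to $P$ with two properties. Bob identifies $s$ with error at most $\xi$, and the environment of each $\tau_s$ is within $\xi$ of a fixed state, where $\xi\to0$. Take $u=(u_2,\dots,u_k)$ uniform and

$$\rho_u=\frac1d\sum_s\tau_s\otimes\tau_{s+u_2}\otimes\cdots\otimes\tau_{s+u_k}.$$

Bob finds $u$ with error at most $k\xi$. In the state of $E_{<j}A_j$, replace each environment by the fixed state, at total cost at most $k\xi$. The average over $s$ then makes the state independent of $u$. The bracket in (1) is thus $(k-1-o(1))\log d$, which gives $(1-1/k)P$.

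For $Q$, encode both particles of (2), with $k=2$, in a quantum code of dimension $d$ and diamond-norm error $\xi$. Bob finds $u$ with error at most $2\xi$, and $A_1$ is independent of $u$. The decoded first particle and the unencoded second particle are within $\xi$ of a pure maximally entangled state. The second particle is therefore within $O(\sqrt\xi)$ of being maximally mixed and uncorrelated with $E_1$. Since $u$ acts as a unitary on that particle, (5) applies to $E_1A_2$. The bracket is $(2-o(1))\log d$. ∎

Thus $C_k\to P$, so with enough steps, removing the ciphertext costs no rate on any channel. Also $C_2>0$ exactly when $P>0$. This includes channels with $Q=0$ [17], through which no entanglement can be reliably sent. For degradable channels $P=Q$ [16], so two steps are optimal. For instance, the qubit channel with erasure probability $e\le1/2$ has $C_k=1-2e$ for all $k\ge2$.

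We next ask whether many steps are ever necessary, as [5] suggests. By (4), they are not needed for the optimal rate on the ideal channel considered there. They are needed on the platypus channel of Leditzky *et al.* [18], which has $P=1$ and the isometry

$$|0\rangle\mapsto\frac1{\sqrt D}\sum_{i=1}^D|i\rangle_B|i\rangle_E,\qquad |i\rangle\mapsto|0\rangle_B|i\rangle_E\quad(1\le i\le D).$$

*Corollary 3. For this channel,*

$$1-\frac1k\le C_k\le1-\frac1k+\log\big(1+D^{-1/2}\big).\tag{6}$$

*Hence the factor $1-1/k$ in (4) is optimal. For $D\ge3k^4$ we have $C_1<C_2<\dots<C_k$, so no fixed number of steps suffices for all channels.*

*Proof.* The lower bound is (4). Let $Y$ be the set of particles whose input is orthogonal to $|0\rangle$. It can be measured at the input or at the output with the same statistics. Given $Y$, Bob's state is maximally mixed on a fixed subspace of dimension $D_Y=D^{\nu-|Y|}$. Let $\mathcal P$ be the pinching onto these orthogonal subspaces.

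Consider a pure input $\sum_Y\sqrt{p_Y}|\varphi_Y\rangle$, where $\varphi_Y$ is a unit vector on the particles in $Y$ and the others are in $|0\rangle$. Let $\tau$ be Bob's output. Given $Y$, the environment is in the state $\Lambda_Y/D_Y$, with $\Lambda_Y=|\varphi_Y\rangle\langle\varphi_Y|\otimes\mathbb 1$. The $(Y,Y')$ block of $\tau$ therefore has squared Hilbert-Schmidt norm $p_Yp_{Y'}\mathrm{Tr}(\Lambda_Y\Lambda_{Y'})/(D_YD_{Y'})$. Tracing out the particles outside $Y\cap Y'$ shows that $\mathrm{Tr}\,\Lambda_Y\Lambda_{Y'}\le D^{\nu-|Y\cup Y'|}$.

The relative entropy $S(\tau\|\mathcal P\tau)=H(\mathcal P\tau)-H(\tau)$ is at most the sandwiched Rényi divergence of order 2 [19]. Hence

$$2^{S(\tau\|\mathcal P\tau)}\le\sum_{Y,Y'}\sqrt{\frac{p_Yp_{Y'}}{D_YD_{Y'}}}\,\mathrm{Tr}\,\Lambda_Y\Lambda_{Y'}\le\sum_{Y,Y'}\sqrt{p_Yp_{Y'}}\,D^{-|Y\triangle Y'|/2}\le\big(1+D^{-1/2}\big)^\nu .$$

The last inequality holds because $D^{-|Y\triangle Y'|/2}$ is the $\nu$th tensor power of a $2\times2$ matrix of norm $1+D^{-1/2}$. Convexity extends the bound to mixed inputs. Since pinching does not decrease entropy, every ensemble satisfies

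$$I(U;B)\le I(U;Y)+\nu\log(1+D^{-1/2}).$$

From $A_j$ Eve can measure the part of $Y$ in batch $j$, so $I(U;E_{<j}A_j)\ge I(U;Y)-(\nu-\nu_j)$. Choosing $j$ with $\nu_j\ge\nu/k$ proves (6). For $D\ge3k^4$ the logarithm in (6) is below $1/k^2$, which gives the strict inequalities. ∎

We now prove the security of the protocol. Purify all operations, and let Alice keep copies of her classical data. *Stage $j$* is the moment when checks $1,\dots,j-1$ have been passed and batch $j$ has left Alice. The global state is then a vector of norm at most one. The *exposed* system $V_j$ consists of Eve's memory, the batch in transit, the sets $T_j$ with Alice's outcomes on them, and Bob's earlier particles in those slots. All other registers are *hidden*. The polynomial $f$ is treated separately at the end.

The passage to stage $j+1$ has two parts. The first is a contraction $K_j$ on $V_j$ alone. In it, Eve acts on her memory and the batch, and delivers Bob's particles. The square root of the acceptance operator of check $j$ is then applied, and the tested particles and test data join Eve's memory. This gives her more than she really has. The second part is a fixed isometry $J_j$ in each block. It acts on that block's hidden registers and untested particles, and splits off the newly exposed registers.

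We allow Eve's own operations to be contractions. She can then simulate other blocks, including the passing of their checks. The label of a block is held in a hidden register, and the symbol $*$ means that this register is in the uniform superposition. Write $v_j(w_1,\dots,w_L)$ for the subnormalized state of $V_j$.

*Lemma 1. For suitable $\lambda$ and $\eta$ there is $\varepsilon_0=2^{-\Omega(\sqrt n)}$ such that the following holds for every attack on a single block with uniform label $w$. For all $j$,*

$$\mathbb E_w\|v_j(w)-v_j(*)\|_1\le\varepsilon_0 .$$

*Moreover, if Bob is told $h$ and the syndrome at the end, the probability that all checks pass and he obtains a wrong payload is at most $\varepsilon_0$.*

*Proof.* We first study the experiment in which $\mathbf u\sim p^{\otimes n}$, the map $h$ is uniform and independent, and $w=(h,h(\mathbf u))$. Given $w$, this experiment agrees with Step 2.

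Let $\beta=n^{-1/2}$ and $\alpha=1/(1-\beta)$. For a positive operator $\omega$ on a classical system $\mathbf U$ and side information $V$, define

$$\Gamma(\omega)=\inf_{\zeta_V}\big\|\zeta_V^{-\beta/2}\,\omega\,\zeta_V^{-\beta/2}\big\|_\alpha ,$$

where the infimum is over states. For normalized $\omega$ this equals $2^{-\beta H_\alpha(\mathbf U|V)}$, with $H_\alpha$ the sandwiched conditional Rényi entropy.

We use the following standard properties [19]. The function $\Gamma$ is homogeneous, monotone in the operator order, multiplicative on tensor products, and at most $\mathrm{Tr}\,\omega$. It does not increase under channels on $V$, and it is additive over the values of a classical register in $V$. The last two properties make it subadditive.

Dupuis' hashing theorem [20] states that, for $1<\alpha\le2$ and two-universal $h$ with $\ell$ output bits,

$$\mathbb E_h\big\|\omega_{h(\mathbf U)V}-2^{-\ell}\,\mathbb 1\otimes\omega_V\big\|_1\le2\cdot2^{\beta\ell}\,\Gamma(\omega).\tag{7}$$

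By homogeneity it also holds for subnormalized $\omega$.

For $j=1$ there has been no attack, and the test slots are independent of $\mathbf u$. Hence $\Gamma\le2^{-\beta nH_\alpha(U|A_1)}\le2^{-\beta n(a-2\delta)}$ for large $n$.

Let $j\ge2$. We strengthen Eve by letting her choose all the sets $T_l$ with $l\ne j-1$ and play both parties in those slots. In each of the other $n+t$ slots, Alice may prepare $\psi$ and postpone her measurements. She may also postpone the choice of $T_{j-1}$ until Bob holds $B_{<j}$. At that time Eve's system and the $n+t$ copies of $X_{j-1}B_{<j}$ are in some state $\rho$. Normalizing $\rho$ can only increase the quantity we bound.

Let $\Omega$ be the completely positive map that chooses $T_{j-1}$, imposes the check, and measures $U$ in the data slots. As side information it retains Eve's system, the test data, the tested particles and the $A_j$ of the data slots. The system $V_j$ can be produced from these.

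Permuting the slots of $\rho$ leaves $\Gamma(\Omega(\rho))$ unchanged, since it only relabels $T_{j-1}$ and, for each value of that set, reorders the outputs. We may therefore apply a random permutation and give its name to Eve. The state of the slots is now permutation invariant. It has a symmetric purification $\Theta$, with one purifying system $E'$ per slot [13], and Eve's system is obtained from the $E'$ by a channel.

The state $\Theta$ is bounded by the projector onto the symmetric subspace, so

$$\Theta\le g\sum_\theta\mu_\theta\,\theta^{\otimes(n+t)}.\tag{8}$$

Here $g=n^{O(1)}$ is the dimension of that subspace, and $\mu$ is a distribution on pure states of $X_{j-1}B_{<j}E'$. By Carathéodory's theorem $\mu$ can be taken finite. If $c_\theta$ is the probability that $\theta^{\otimes t}$ passes the check, the properties of $\Gamma$ give

$$\Gamma(\Omega(\rho))\le g\max_\theta c_\theta\,2^{-\beta nH_\alpha(U|A_jE')_\theta}.\tag{9}$$

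Call $\theta$ *good* if all its outcome probabilities are within $2\eta$ of those without Eve. If $\theta$ is not good, Hoeffding's inequality gives $c_\theta\le2e^{-2\eta^2t}$.

If the probabilities agree exactly, informational completeness forces $\theta$ to purify the honest state, and then $H(U|A_jE')_\theta=H(U|A_jE_{<j})\ge a$. By compactness and continuity, every good $\theta$ has $H(U|A_jE')\ge a-\delta$ once $\eta$ is small. As $\alpha$ decreases to 1, $H_\alpha$ increases to $H$, uniformly in $\theta$ by Dini's theorem. So good states have $H_\alpha\ge a-2\delta$ for large $n$. The right side of (7) is therefore at most

$$\varepsilon'=2g\max\big\{2^{-\delta\sqrt n},\ 2^{a\sqrt n+1}e^{-2\eta^2t}\big\}=2^{-\Omega(\sqrt n)}.$$

The case $j=1$ shows that $w$ is within $\varepsilon'$ of uniform. Making it exactly uniform changes the joint state and its marginal by at most $\varepsilon'$ each. This proves the first claim with the bound $3\varepsilon'$.

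For the second claim, note that $\gamma^{-1}\log\mathrm{Tr}\,\sigma_{UB}^{1-\gamma}\sigma_B^\gamma\to b$ as $\gamma\to0$. Fix $\gamma\in(0,1)$ for which this quantity is below $b+\delta$. Choose $\lambda$ so small that the same holds for $\tilde\sigma$ and that $(1-\lambda)2^{\gamma\delta/2}>1$.

The Hayashi-Nagaoka inequality [21] bounds the error of the square-root measurement by twice the probability of rejecting the true sequence, plus four times the summed probabilities of accepting its competitors. Each other sequence has the right syndrome with probability $2^{-\ell_0}$. On $\tilde\sigma^{\otimes n}$ the mean error is thus at most

$$4\,\mathrm{Tr}\big[\tilde\sigma^{\otimes n}(\mathbb 1-\Pi)+2^{-\ell_0}(\mathbb 1\otimes\tilde\sigma_B^{\otimes n})\Pi\big]\le4\cdot2^{-\gamma\ell_0}\big(\mathrm{Tr}\,\tilde\sigma_{UB}^{1-\gamma}\tilde\sigma_B^\gamma\big)^n\le4\cdot2^{-\gamma\delta n}.$$

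The first inequality is the bound $\mathrm{Tr}[S(\mathbb 1-\Pi)+S'\Pi]\le\mathrm{Tr}\,S^{1-\gamma}S'^\gamma$ of [22], valid for $S,S'\ge0$ when $\Pi$ projects onto the positive part of $S-S'$.

Now repeat the reduction above with check $k$. The operator $2^{\gamma\delta/2}\tilde\sigma-\sigma$ is positive definite. For small $\eta$, every good $\theta$, with $U$ measured, therefore satisfies $\theta_{UB}\le2^{\gamma\delta/2}\tilde\sigma$. Its decoding error is at most $4\cdot2^{-\gamma\delta n/2}$.

Consider the measurement operator for "check $k$ passes and decoding fails", averaged over $T_k$ and $h$. It is permutation invariant, because $\Pi$ and the distribution of $h$ are. By (8), the event has probability at most $g\max\{4\cdot2^{-\gamma\delta n/2},\,2e^{-2\eta^2t}\}$. Making $w$ uniform adds at most $\varepsilon'$. ∎

Lemma 1 cannot simply be applied to each block in turn. The labels are correlated, so the other blocks might help Eve to attack a given one. The next lemma shows that each step uses up only one order of independence.

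*Lemma 2. Put $\varepsilon_1=L\varepsilon_0$ and $\varepsilon_j=L(\varepsilon_0+4\sqrt{\varepsilon_{j-1}})$ for $j\ge2$. Consider at most $L$ blocks, any $j$ or fewer of whose labels are independent and uniform. Then every attack satisfies*

$$\mathbb E\,\|v_j(w_1,w_2,\dots)-v_j(*,*,\dots)\|_1\le\varepsilon_j .\tag{10}$$

*Proof.* At stage 1 the exposed state is a product over the blocks, so Lemma 1 and the triangle inequality give (10).

For $j\ge2$ we use induction and replace the labels by $*$ one at a time. The $i$th replacement compares

$$v_j(*,\dots,*,w_i,w')\quad\text{with}\quad v_j(*,\dots,*,*,w'),\tag{11}$$

where $w'$ lists the labels of the later blocks.

Fix $w_i$. Any $j-1$ labels in $w'$ are still independent and uniform. Consider the following attack on the later blocks. Eve runs blocks $1,\dots,i$ herself, keeps all their registers, and applies the given attack to everything. A control qubit in the state $|+\rangle$, which she also keeps, decides whether block $i$ has the label $w_i$ or $*$.

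Under this attack, let $e(w_i,w')$ be the trace norm distance between the exposed states at stage $j-1$ for the labels $w'$ and $(*,\dots,*)$. The induction hypothesis gives $\mathbb E\,e\le\varepsilon_{j-1}$. Let $\chi(w')$ and $\chi(*)$ be the two global vectors. By Uhlmann's theorem and the inequality $\|\sqrt\rho-\sqrt{\rho'}\|_2^2\le\|\rho-\rho'\|_1$, there is a unitary $W$ on the hidden registers of the later blocks such that

$$\|\chi(w')-W\chi(*)\|^2\le e .$$

The unitary may depend on $w_i$ and $w'$, but it does not act on the control qubit. The same $W$ therefore serves both values of the control. The two branches, each rescaled by $\sqrt2$, have vector errors that sum to at most $2\sqrt e$. Also $W$ commutes with $K_{j-1}$, since they act on different registers.

It follows that the two states in (11) differ from $\Phi(v'(w_i))$ and $\Phi(v'(*))$ by at most $4\sqrt e$ in total trace norm, where $v'$ and $\Phi$ are defined as follows. The state $v'$ is the stage-$j$ exposed state for an attack on block $i$ alone. In that attack Eve runs all other blocks with the label $*$, up to and including $K_{j-1}$, and keeps their registers. The channel $\Phi$ applies $W$, applies $J_{j-1}$ to those blocks, and discards their hidden registers.

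This single-block attack does not depend on any label, and $\Phi$ does not increase the trace norm of a difference of states. By Lemma 1 and the concavity of the square root, the mean distance in (11) is at most $\varepsilon_0+4\sqrt{\varepsilon_{j-1}}$. Summing over $i$ proves (10). ∎

We can now verify the three security conditions. Since $k$ is fixed and $L=n^2$, every $\varepsilon_j$ is $2^{-\Omega(\sqrt n)}$. Fix any message and any attack.

Condition (i) follows from Hoeffding's inequality, which bounds the abort probability without Eve by $O(Le^{-2\eta^2t})$.

For (ii), fix a block $i$ and condition on $w_i$. Any $k$ of the other labels remain independent and uniform. Regard block $i$ as run by Eve. The event that all checks pass and block $i$ is decoded wrongly is then decided by a measurement on $V_k$. By Lemma 2, replacing the other labels by $*$ changes its probability by at most $\varepsilon_k$. What remains is an attack on block $i$ alone that does not depend on $w_i$, so Lemma 1 applies. Bob accepts a wrong message with probability at most $L(\varepsilon_0+\varepsilon_k)$.

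For (iii), split Eve's final state according to the last batch $j$ that was sent. The $j$th part is the image of $\mathbb E_f\,|f\rangle\langle f|\otimes v_j(w_1,\dots,w_L)$ under a completely positive, trace non-increasing map that does not depend on the message. This includes Bob's verdict, which is determined by operations on $V_j$. It also includes the announcement of $f$, which comes after Eve has delivered the last batch. Replacing every label by $*$ removes all dependence on the message. By Lemma 2 this costs at most $\sum_{j=1}^k\varepsilon_j$.

Letting $\delta\to0$ shows that the rate (1) is achievable.

It remains to show that no direct protocol does better. Take an $\varepsilon$-secure protocol with a uniform message $M$, and suppose first that Bob publishes no coins. Until he aborts, his messages are constant. Alice's actions in the absence of an abort therefore define an ensemble of states $\rho_m$ on the $k$ batches, together with her announcements. Without Eve, Bob recovers $M$ with probability at least $1-2\varepsilon$. The announcements have $o(N)$ bits, so Fano's inequality gives

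$$I(M;B)\ge(1-2\varepsilon)\log|M|-o(N).$$

Now let Eve apply the Stinespring isometry to the first $j-1$ batches and keep batch $j$. The first $j-1$ checks pass with probability at least $1-\varepsilon$, and Bob's operations do not act on $E_{<j}A_j$. By (iii), the state of $E_{<j}A_j$ in this ensemble is within $2\varepsilon$ of an operator independent of $m$. Then (5) gives

$$I(M;E_{<j}A_j)\le O(\varepsilon)\log|M|+O(1)$$

for every $j$.

If Bob does publish coins, the decoding error and these $k$ trace distances obey the same bounds on average over the coins. Some value of the coins then makes all of them $O(k\varepsilon)$, and we use the ensemble for that value. In either case, $(1-O(k\varepsilon))\log|M|-o(N)$ is at most $N$ times the right side of (1). This completes the proof of the theorem. ∎

These results are asymptotic. They assume trusted devices and quantum memory, and we make no claim that the coding is computationally efficient. Like the formula for $P$, formula (1) involves multiplets of unbounded size. The upper bounds do not cover protocols in which Bob returns particles or publishes measurement data, as he does in advantage distillation.

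In conclusion, the capacity of $k$-step direct communication under arbitrary attacks is set by $k$ simple attacks, each of which imitates the noise and then takes one batch. GHZ states with classical coding improve on two-step private dense coding. Encoded multiplets reach the fraction $1-1/k$ of the best one-way key rate on every channel, and no larger fraction can be guaranteed.

&nbsp;

[1] C. H. Bennett and G. Brassard, in *Proc. IEEE Int. Conf. on Computers, Systems and Signal Processing* (1984), p. 175.

[2] G. L. Long and X. S. Liu, Phys. Rev. A **65**, 032302 (2002).

[3] K. Boström and T. Felbinger, Phys. Rev. Lett. **89**, 187902 (2002).

[4] F. G. Deng, G. L. Long and X. S. Liu, Phys. Rev. A **68**, 042317 (2003).

[5] C. Wang, F. G. Deng and G. L. Long, arXiv:quant-ph/0601147.

[6] R. Qi *et al.*, arXiv:1810.11806.

[7] J. Wu, G. L. Long and M. Hayashi, arXiv:2112.15113.

[8] S.-J. Su, S.-Y. Wang and M. R. Bloch, arXiv:2601.21265.

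[9] D. Leermakers and B. Škorić, arXiv:2003.11799.

[10] I. Devetak, IEEE Trans. Inf. Theory **51**, 44 (2005); N. Cai, A. Winter and R. W. Yeung, Probl. Inf. Transm. **40**, 318 (2004).

[11] J. M. Renes and R. Renner, arXiv:1012.4814.

[12] M. Bellare, S. Tessaro and A. Vardy, in *CRYPTO 2012*, p. 294.

[13] M. Christandl, R. König and R. Renner, Phys. Rev. Lett. **102**, 020504 (2009).

[14] D. Mayers, Phys. Rev. Lett. **78**, 3414 (1997); H.-K. Lo and H. F. Chau, *ibid.* **78**, 3410 (1997).

[15] A. Winter, Commun. Math. Phys. **347**, 291 (2016).

[16] G. Smith, Phys. Rev. A **78**, 022306 (2008).

[17] K. Horodecki, Ł. Pankowski, M. Horodecki and P. Horodecki, IEEE Trans. Inf. Theory **54**, 2621 (2008).

[18] F. Leditzky, D. Leung, V. Siddhu, G. Smith and J. A. Smolin, arXiv:2202.08380.

[19] M. Tomamichel, *Quantum Information Processing with Finite Resources* (Springer, 2016), Chaps. 4 and 5.

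[20] F. Dupuis, arXiv:2105.05342.

[21] M. Hayashi and H. Nagaoka, IEEE Trans. Inf. Theory **49**, 1753 (2003).

[22] K. M. R. Audenaert *et al.*, Phys. Rev. Lett. **98**, 160501 (2007).
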